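\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\OO{{\mathcal O}}
\def\CC{{\mathcal C}}
\def\VV{{\mathcal V}}
\def\NN{{\mathcal N}}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\G{\mathbb G}
\def\red{{\rm red}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\baselineskip=16pt

\begin{center}
{\Large\bf Restriction Theorems for Strongly Semistable Principal Bundles and Their Monodromy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension at least three over an algebraically closed field of characteristic $p>0$. We prove that a strongly semistable reflexive sheaf of degree zero on $X$ and its restriction to a general hypersurface of large degree have the same monodromy group scheme. Here ``general'' means ``in a non-empty Zariski open set'', so the theorem applies over $\overline{\mathbb F}_p$. We also prove that one such open set preserves strong semistability and strong stability for all the principal bundles of a bounded family at once. No hypothesis is made on the rank, the Chern classes, the cotangent bundle, the fundamental group or $p$.
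\end{abstract}

2020 Mathematics Subject Classification: 14J60, 14G17, 14L15\\

key words: Principal $G$-bundle, strong semistability, monodromy group scheme, Cartier descent

\section{Introduction}

Mehta and Ramanathan proved that semistable and stable sheaves remain so on general complete intersection curves of large degree (see \cite{MR1}, \cite{MR2}). Gurjar extended both theorems to principal bundles with reductive structure group, in any characteristic (see \cite{Gu}). In characteristic zero much more is preserved. A stable bundle has a holonomy group, which governs the subsheaves of maximal slope in all its tensor powers, and a suitable curve has the same group. This is due to Balaji and Koll\'ar \cite{BK}, with an effective version by Balaji and Parameswaran \cite{BP}.

In characteristic $p$ the notion compatible with tensor products is strong semistability, that is, semistability of every Frobenius pull-back. The holonomy group is replaced by a monodromy group scheme (see \cite{BPS}, \cite{BP}). The usual restriction theorems apply to each Frobenius pull-back, but both the degree and the open set of hypersurfaces depend on the pull-back. Restriction theorems for strong semistability have been obtained when the rank is less than the dimension \cite{Ma}, for certain homogeneous bundles \cite{MT}, when the discriminant vanishes \cite{La3}, and for generic hypersurfaces under slope conditions on the cotangent bundle \cite{La2}. Brenner \cite{Br} showed that no such theorem holds for all smooth hypersurfaces.

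In this paper we prove the following for an arbitrary smooth projective variety $X$ of dimension at least three.

\begin{itemize}
\item[(A)] Fix a bounded family of principal $G$-bundles on $X$, with $G$ reductive. For $d\gg0$ there is a non-empty Zariski open set of hypersurfaces of degree $d$ on which all strongly semistable (resp.\ strongly stable) members of the family remain strongly semistable (resp.\ strongly stable). For a single bundle, the exceptional hypersurfaces lie in a closed set whose codimension tends to infinity with $d$ (theorem \ref{principal}).

\item[(B)] Let $E$ be a strongly semistable reflexive sheaf of degree zero. For $d\gg0$ and $D$ in a non-empty Zariski open set of hypersurfaces of degree $d$, restriction to $D$ is an equivalence between the tensor categories generated by $E$ and by its restriction. In other words the monodromy group scheme does not change. It need not be reduced, connected or reductive (theorem \ref{monodromy}).
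\end{itemize}

Repeating (B), one finds a smooth complete intersection surface, defined over the ground field, which carries the whole monodromy of $E$. Over $\overline{\mathbb F}_p$ no curve can do this unless the monodromy is finite, so the hypothesis on the dimension in (B) is sharp. We do not treat the passage from a surface to a curve, and our degree bounds are not explicit.

The proof turns infinitely many conditions into finitely many. A line subsheaf of non-negative degree in a high Frobenius pull-back is enlarged by differentiation until it descends, and this is repeated. Only boundedly many enlargements occur. The long runs of descents between them produce a subsheaf of a low Frobenius pull-back with almost vanishing discriminant, and this extends to $X$.

Several ingredients have earlier sources. Differentiation along the family of hypersurfaces is the Grauert--M\"ulich method used in \cite{Fl} and \cite{La2}, and the twisted vector fields are produced as in \cite{Ei}. The principle that persistent Frobenius instability forces flatness appears, for the reductions of a complex bundle modulo varying primes, in the work of Shepherd-Barron \cite{SB} and Langer \cite{La4}. The numerically flat case of (B) is Langer's Lefschetz theorem \cite{La3}, which we use.\\

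\indent Section 2 fixes the notation and collects the known results that we need.\\
\indent Section 3 extends subsheaves of bounded slope from a hypersurface to $X$.\\
\indent Section 4 contains the descent argument.\\
\indent Section 5 gives the restriction theorems for strong semistability and stability.\\
\indent Section 6 gives the restriction theorem for monodromy.

\section{Preliminaries}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and $X$ is a smooth projective variety over $k$ of dimension $n\geq3$, embedded by a very ample class $H$. Put $h=H^n$. We write $F$ for the absolute Frobenius and $V_j=F^{j*}V$. An open set is {\it large} if its complement has codimension at least two. Tensor operations on reflexive sheaves are always followed by the reflexive hull.

Let $(Y,H)$ be a smooth polarised variety of dimension $m\geq2$ over a field $K\supseteq k$. For a torsion-free sheaf $W$ of rank $s$ put
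$$\deg W=\frac{c_1H^{m-1}}{H^m},\qquad \mu(W)=\frac{\deg W}{s},\qquad
\Delta(W)=\frac{(2sc_2-(s-1)c_1^2)H^{m-2}}{H^m}.$$
Degrees of divisors are normalised in the same way. All numerical and stability notions refer to $Y_{\bar K}$. A bounded family is understood to include its members over algebraically closed extensions of $k$.

Let $S_d$ be the open subset of the affine space $H^0(X,\OO(d))$ which defines smooth hypersurfaces. Both $\deg$ and $\Delta$ take values in $h^{-1}\Z$ on $X$, and in $(dh)^{-1}\Z$ on $D\in S_d$. A reflexive sheaf $V$ on $X$ is locally free outside codimension three. Its restriction $V|_D$ is torsion-free and has the same $\deg$ and $\Delta$ as $V$. We put $V_D=(V|_D)^{**}$. This operation commutes with $F^*$ and with tensor operations.

We use the following known results.

\begin{itemize}
\item[(F1)] (\cite{RR}, Theorem 3.23) Let $G$ be connected reductive. The vector bundle associated to a strongly semistable $G$-bundle on a large open set, by a representation in which the connected centre acts by scalars, is strongly semistable. In particular tensor products and exterior powers preserve strong semistability.

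\item[(F2)] (\cite{La1}, Theorems 3.2, 3.3 and 4.4) A strongly semistable sheaf has $\Delta\geq0$. For semistable sheaves of rank two on $X$, the number $\Delta$ is bounded below by a constant depending only on $(X,H)$. Semistable reflexive sheaves with given rank and numerical first Chern class, and with $\Delta$ bounded above, form a bounded family.

\item[(F3)] (\cite{La1}, Theorem 2.7) Some $W_j$ has strongly semistable Harder--Narasimhan factors. Hence, by (F1),
$\mu_{\max}(\Lambda^sW)\leq s\lim_j p^{-j}\mu_{\max}(W_j)$.

\item[(F4)] (\cite{FL}, Theorem C) A strongly semistable reflexive sheaf with $\Delta=0$ is locally free, and its pull-back to any smooth polarised variety is semistable. We call such a sheaf {\it projectively flat}. If moreover $c_1$ is numerically trivial, it is {\it numerically flat}.

\item[(F5)] (\cite{La3}, Theorem 10.2) Let $Y$ be defined over $k$, let $d$ be large in terms of $(Y,H)$, and let $D\in|dH|$ be smooth. Then $\pi_1^S(D)\to\pi_1^S(Y)$ is faithfully flat. In particular, if $V$ is numerically flat on $Y$, every numerically flat subbundle of $V|_D$ is the restriction of one of $V$.

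\item[(F6)] (Grothendieck, see \cite{HL}, Lemma 1.7.9) In a bounded family of torsion-free sheaves, the saturated subsheaves with slope bounded below form a bounded family.
\end{itemize}

\begin{lemma}\label{rank}
Let $\varphi$ be a map between semistable torsion-free sheaves of degree zero. Then its kernel has degree zero, and its rank at every point of codimension one equals its generic rank.
\end{lemma}

\begin{proof}
The image has degree $\geq0$ and its saturation has degree $\leq0$. So both have degree zero, and they agree in codimension one.
\end{proof}

\begin{definition}
Let $W$ be a coherent sheaf on $Y$ and $A$ a $\Q$-divisor class. We write $W\succeq A$ if there is a large open set $U\subseteq Y_{\bar K}$ with the following property. For every non-constant map $\nu:C\to Y_{\bar K}$ from a smooth projective curve whose image meets $U$, and every non-zero map from $\nu^*W$ to a line bundle $\NN$, the degree of $\NN$ is at least that of $\nu^*A$.
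\end{definition}

\begin{lemma}\label{positive}
i) If $W\succeq A$ and $W\to W'$ is surjective on a large open set, then $W'\succeq A$.\\
ii) An extension of two sheaves which are $\succeq A$ is $\succeq A$.\\
iii) If $F^*W\succeq A$, then $W\succeq A/p$.\\
iv) Let $W\succeq A$ be reflexive of rank $s>0$, and put $\tau=\mu(W)-\deg A$. Then $\tau\geq0$ and $\Delta(W)\leq(s+1)s^2\tau^2$.
\end{lemma}

\begin{proof}
Parts i) and ii) follow from the right exactness of $\nu^*$, and iii) follows on pulling back by the Frobenius of $C$.

For iv), let $S$ be a general complete intersection surface in $Y_{\bar K}$. Then $W|_S$ is locally free and $S\setminus U$ is finite, so the $\Q$-twisted bundle $W|_S\langle-A\rangle$ is nef. Its Chern classes satisfy $c_1H\geq0$ and $c_1^2-c_2\geq0$, the latter being the top self-intersection of the tautological class. Thus
$$2sc_2-(s-1)c_1^2\leq(s+1)c_1^2\leq(s+1)(c_1H)^2/H^2$$
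on $S$, by the Hodge index theorem. Since twisting does not change $\Delta$, this is the assertion.
\end{proof}

\section{Extending subsheaves from a hypersurface}

In this section $D$ is any smooth hypersurface of degree $d$, over any algebraically closed extension of $k$. The first lemma uses the familiar instability argument of Reider and Lazarsfeld (see \cite{Lz}).

\begin{lemma}\label{function}
Given $b>0$, the following holds for $d\gg0$. Every rational function on $D$ whose polar divisor has degree $\leq b$ is the restriction of a rational function on $X$ whose polar divisor has degree $\leq2b$.
\end{lemma}

\begin{proof}
We may assume that the function is non-constant. Write it as $s_1/s_0$, where $s_0,s_1$ are sections, without common divisor, of a line bundle $\mathcal A$ of degree $\leq b$ on $D$. The kernel $\mathcal G$ of $(s_0,s_1):\OO_X^2\to\mathcal A$ is reflexive of rank two, with $c_1(\mathcal G)=-dH$ and $c_2(\mathcal G)H^{n-2}\leq bdh$. So $\Delta(\mathcal G)\leq4bd-d^2$, and $\mathcal G$ is not semistable for $d\gg0$, by (F2).

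Let $\NN^{-1}\subset\mathcal G$ be a saturated line subsheaf with $\nu=\deg\NN<d/2$. Its inclusion in $\OO_X^2$ is given by sections $a_0,a_1$ of $\NN$, so $\nu\geq0$. By saturation and the Hodge index theorem,
$$bdh\geq c_2(\mathcal G)H^{n-2}\geq\NN(dH-\NN)H^{n-2}\geq h\nu(d-\nu).$$
Hence $\nu\leq2b$. As $\nu<d$, the $a_i$ do not both vanish on $D$. Since $a_0s_0+a_1s_1=0$ there, $-a_0/a_1$ is the required function.
\end{proof}

\begin{proposition}\label{lifting}
Let $\VV$ be a bounded family of reflexive sheaves on $X$ and let $\tau\geq0$. There is a constant $C$ such that the following holds for $d\gg0$. Let $V\in\VV$ and let $W\subseteq V_D$ be a non-zero saturated subsheaf with $\mu(W)\geq-\tau$. Then there is a saturated subsheaf $W'\subseteq V$ of the same rank with $W'_D\subseteq W$, such that:\\
i) the divisor $Z$ of the determinant of $W'_D\to W$ has degree $\leq C/d$;\\
ii) if $Z=0$, then $W=W'_D$ and $\Delta(W')\leq\Delta(W)+C/d$.
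\end{proposition}

\begin{proof}
Dualising a presentation of $V^*$ gives an exact sequence
$$0\to V\to\OO(a)^u\to\OO(a')^{u'}$$
with $a,a',u,u'$ bounded. Where $V$ is locally free, it is a subbundle of $\OO(a)^u$. So $W$ is saturated in $\OO_D(a)^u$.

Let $s$ be the rank of $W$. After permuting coordinates, the generic fibre of $W(-a)$ is spanned by the rows of a matrix $(I_s\mid g_{ij})$. Up to sign the $g_{ij}$ are ratios of Pl\"ucker coordinates, so their polar divisors have degree $\leq s(a+\tau)$. Extend them to $X$ by lemma \ref{function}, and let $\Pi$ be the sum of the polar divisors of the extensions. Its degree is at most a constant $C_1$. The extended rows give a map $\OO(aH-\Pi)^s\to\OO(a)^u$. Its composite with the map to $\OO(a')^{u'}$ vanishes on $D$, and so is zero once $d>a'-a+C_1$. Let $W'\subseteq V$ be the saturation of the image. Then $W'_D$ and $W$ agree generically. Moreover $\mu(W')\geq a-C_1$, so the sheaves $W'$ form a bounded family by (F6).

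The Pl\"ucker coordinates of $W'$ are sections, without common divisor, of a line bundle $\NN$ of degree $\leq sC_1$. Their common divisor on $D$ is $Z$. If $Z\neq0$, two general linear combinations of them cut out a subscheme of codimension two in $X$ which contains $Z$. So $ZH^{n-2}\leq\NN^2H^{n-2}\leq(sC_1)^2h$, which gives i).

If $Z=0$ then $W=W'_D$, and $Q=W/(W'|_D)$ is supported in codimension $\geq3$ in $X$. We have
$$\Delta(W')-\Delta(W)=\frac{2s}{dh}\sum_x{\rm length}(Q_x)\,\bigl(\overline{\{x\}}\cdot H^{n-3}\bigr),$$
where $x$ runs over the points of $D$ of codimension three in $X$. Since $W$ and $W'$ have depth $\geq2$ at $x$, the module $Q_x=H^1_x(W'|_D)$ embeds in $H^2_x(W'(-D))$. By local duality the latter has the same length as ${\mathcal E}xt^1(W',\OO_X)_x$. The sheaves ${\mathcal E}xt^1(W',\OO_X)$ are supported in codimension $\geq3$ and form a bounded family. So the sum is bounded, which gives ii).
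\end{proof}

\section{A descent argument}

By an {\it $e$-generic hypersurface} we mean the hypersurface $D\subset X_K$ defined by a point of codimension $\leq e$ of the scheme $S_d$, where $K$ is a finite separable extension of the residue field of that point. Closed points are included, with $e=\dim S_d$. Let $\Theta$ be the sheaf of derivations of $\OO_D$ over $k$; these need not be $K$-linear.

The scheme $D$ is a localisation of a smooth $k$-variety. So for a coherent sheaf $U$ on $D$, the sheaf $\Theta$ acts on $F^*U$ by the canonical connection, and every stable subsheaf is the pull-back of a subsheaf of $U$ (Cartier descent, \cite{Ka}, Theorem 5.1). For $W\subseteq F^*U$, each $\theta\in H^0(\Theta(c))$ induces an $\OO_D$-linear map
$$\nabla_\theta:W(-c)\to F^*U/W.$$

\begin{lemma}\label{fields}
There is an integer $c_0$, depending only on $(X,H)$, such that for $d$ large in terms of $(X,H)$ and every $e$-generic $D$, the sheaf $\Theta((e+1)c_0)$ is globally generated.
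\end{lemma}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $X$, take $d$ so large that $R_d=H^0(\OO(d))$, and let $f\in R_d\otimes K$ define $D$. Let $\Theta'$ be the kernel of
$$T_X|_D\oplus(R_d\otimes\OO_D)\to\OO_D(d),\qquad(v,g)\mapsto v(f)+g.$$
It is an extension of $T_X|_D$ by the kernel $\mathcal K$ of $R_d\otimes\OO_D\to\OO_D(d)$. The Koszul relations $x_i\otimes x_jg-x_j\otimes x_ig$, with $x_i\in R_1$ and $g\in R_{d-1}$, generate $\mathcal K(1)$. Choose $c_0\geq1$ so that $T_X(c_0)$ is generated by homogeneous derivations $v$ of $R$ of degree $c_0$. Each of these lifts to $\Theta'(c_0)$, because $v(f)\in R_{c_0}R_d\otimes K$. So $\Theta'(c_0)$ is globally generated.

Differentiating the coefficients of $f$ identifies ${\rm Der}_k(K)$ with a subspace $T\subseteq R_d\otimes K$ of codimension $e'\leq e$. The sheaf $\Theta$ is the part of $\Theta'$ where $g\in T\otimes\OO_D$. As $D$ is smooth, $\Theta'\to R_d\otimes\OO_D$ is onto, and we get an exact sequence
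$$0\to\Theta\to\Theta'\to\OO_D^{e'}\to0.$$
Contraction with the $e'$ functionals makes $\Theta$ a quotient of $\Lambda^{e'+1}\Theta'$, and the lemma follows.
\end{proof}

\begin{lemma}\label{divisors}
Fix $e$. If $d\gg0$ and $D$ is $e$-generic, then every non-zero effective divisor on $D_{\bar K}$ has degree at least $1/(2h)$.
\end{lemma}

\begin{proof}
Put $c=(e+1)c_0$. Let $\Gamma_0$ be a prime divisor on $D_{\bar K}$ and put $\gamma=\Gamma_0H^{n-2}$. After a finite separable extension of $K$, there is a prime divisor $\Gamma\subset D$ with $\Gamma_{\bar K}$ a multiple of $\Gamma_0$. Since $k$ is perfect, not every $k$-derivation preserves the ideal of $\Gamma$. So some section of $\Theta(c)$ gives a non-zero section of $\OO_\Gamma(\Gamma+cH)$. It follows that $\Gamma_0^2H^{n-3}\geq-c\gamma$.

Cut with $n-3$ general hyperplanes. We get an integral curve of degree $\gamma$ on a smooth surface, and its arithmetic genus $g$ satisfies $2g-2\leq\gamma(\gamma-3)$. If $K_X+c'H$ is nef, adjunction gives $2g-2\geq(d-c-c')\gamma$. Hence $\gamma\geq d/2$ for $d\gg0$, and $\deg\Gamma_0=\gamma/(dh)\geq1/(2h)$.
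\end{proof}

We say that an $e$-generic hypersurface $D$ has {\it type $(c,\epsilon)$} if $\Theta(c)$ is globally generated and every non-zero effective divisor on $D_{\bar K}$ has degree $\geq\epsilon$. Here $c\geq1$ and $\epsilon>0$. For fixed $e$, the two lemmas provide a type independent of $d$. All closed points of $S_d$ also have a common type, which depends on $d$.

The next estimate is the usual one (compare \cite{SB} and \cite{La1}, \S2), with $\Theta$ in place of the tangent bundle.

\begin{lemma}\label{estimate}
If $D$ has type $(c,\epsilon)$ and $U$ is reflexive of rank $r$ on $D$, then $\mu_{\max}(F^*U)\leq p\,\mu_{\max}(U)+rc$.
\end{lemma}

\begin{proof}
Start with the maximal destabilising subsheaf $W$ of $F^*U$, which is defined over $K$. If some $\nabla_\theta$ is generically non-zero, enlarge $W$ by its image. The rank goes up, and $\mu_{\min}$ goes down by at most $c$. After fewer than $r$ steps the saturation is stable under the connection, and so has slope at most $p\,\mu_{\max}(U)$.
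\end{proof}

The following proposition is the main step of the paper. Its bound depends neither on the Chern classes of $U$ nor on $l$.

\begin{proposition}\label{descent}
Given $r,c,\epsilon$, $B\geq0$ and $\eta>0$, there is an integer $J$ with the following property. Let $D$ have type $(c,\epsilon)$, let $U$ be reflexive of rank $\leq r$ on $D$, and let $l\geq J$ satisfy $\mu_{\max}(U_l)\leq B$. Let $L\subseteq U_l$ be a non-zero reflexive subsheaf with $L\succeq A_0$ for some class $A_0$ of degree $\geq0$. Then there are $j\leq J$ and a reflexive subsheaf $W\subseteq U_j$ such that
$$L\subseteq F^{(l-j)*}W,\qquad\mu(W)\geq-\eta,\qquad\Delta(W)\leq\eta.$$
\end{proposition}

\begin{proof}
Note that $\mu_{\max}(U_j)\leq B$ for all $j\leq l$. Consider triples $(j,W,A)$ with $W\subseteq U_j$ reflexive, $W\succeq A$ and $L\subseteq F^{(l-j)*}W$. Start from $(l,L,A_0)$, and make one of the following moves as long as $j>0$.

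{\it Enlargement.} Suppose that $\nabla_\theta:W(-c)\to U_j/W$ is non-zero for some $\theta\in H^0(\Theta(c))$. Let $W^+$ be the reflexive hull of the inverse image in $U_j$ of the image of $\nabla_\theta$. By lemma \ref{positive} i) and ii), $W^+\succeq A-cH$. Pass to $(j,W^+,A-cH)$. The inclusion $W\subset W^+$ of reflexive sheaves is strict, so it is strict on every large open set. Hence either the rank goes up, or the degree goes up by at least $\epsilon$.

{\it Descent.} Otherwise $W$ is stable under the connection, so $W=F^*W^-$ with $W^-\subseteq U_{j-1}$. This sheaf is reflexive because $F$ is faithfully flat. By lemma \ref{positive} iii) we may pass to $(j-1,W^-,A/p)$.

Claim: The total number of enlargements is at most an integer $N$ depending only on $r,c,\epsilon,B$.

Proof of claim: Put $t=\max(0,-\deg A)$, and let $z$ be the degree of the saturation of $W$ in $U_j$ minus the degree of $W$. By lemma \ref{positive} iv), $0\leq z\leq r(B+t)$. A descent increases neither $t$ nor $z$. An enlargement increases $t$ by at most $c$, and if it keeps the rank, it lowers $z$ by at least $\epsilon$. Thus, if a given rank is first reached with $t=t_0$, at most $r(B+t_0)/\epsilon+1$ enlargements are made from sheaves of that rank. This also bounds the value of $t$ with which the next rank is reached. Initially $t=0$, and at most $r$ ranks occur. The claim follows.

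In particular the process reaches $j=0$. Throughout it, $t\leq Nc$ and $\tau=\mu(W)-\deg A\leq B+Nc$. A descent divides both $t$ and $\tau$ by $p$. Choose $m\geq1$ so that $\sigma=(B+Nc)/p^m$ satisfies $\sigma\leq\eta$ and $(r+1)r^2\sigma^2\leq\eta$, and put $J=(N+1)m$. The enlargements cut the last $J$ descents into at most $N+1$ runs, so one run has length at least $m$. At the end of that run $j\leq J$ and $t,\tau\leq\sigma$. Lemma \ref{positive} iv) now gives the two inequalities.
\end{proof}

\section{Strongly Semistable and Strongly Stable Restriction Theorems}

Let $V$ be reflexive of degree zero on $X$, and let $D\subset X_K$ be a smooth hypersurface.

\begin{definition}
The pair $(V,D)$ satisfies condition ${\rm C}(J,\eta)$ if the following holds over $\bar K$ for every $j\leq J$. The sheaf $V_{j,D}$ is semistable, and every non-zero reflexive $W\subseteq V_{j,D}$ with $\mu(W)\geq-\eta$ and $\Delta(W)\leq\eta$ is contained in $P_D$ for some saturated $P\subseteq V_j$ with $\deg P=0$ and $\Delta(P)\leq0$.
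\end{definition}

If $V$ is strongly semistable, then so is such a $P$. It is then projectively flat, by (F2) and (F4).

\begin{proposition}\label{finite}
Given $r,c,\epsilon$ and $\eta>0$, there is an integer $J$ with the following property. Let $V$ be strongly semistable and reflexive, of degree zero and rank $\leq r$, and let $D$ have type $(c,\epsilon)$. If $(\Lambda^sV,D)$ satisfies ${\rm C}(J,\eta)$ for all $s$, then $(V,D)$ satisfies ${\rm C}(l,0)$ for all $l$.
\end{proposition}

\begin{proof}
Take $J$ from proposition \ref{descent}, for rank $2^r$ and $B=2r^2c$.

Suppose that $V_{l,D}$ is not semistable, with $l$ minimal. Then $l>J$. By lemma \ref{estimate},
$$p^{-i}\mu_{\max}(V_{l+i,D})\leq rc(1+p^{-1}+\cdots+p^{-i})\leq2rc$$
for all $i\geq0$. So (F3) gives $\mu_{\max}(\Lambda^sV_{l,D})\leq B$. The determinant of the maximal destabilising subsheaf is a line subsheaf $L\subseteq\Lambda^sV_{l,D}$ of positive degree, defined over $K$, and $L\succeq c_1(L)$. By proposition \ref{descent} and the hypothesis, $L$ lies in $F^{(l-j)*}P_D$ for a projectively flat $P$ of degree zero. This contradicts (F4). So $V_D$ is strongly semistable.

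Now let $L\subseteq V_{l,D}$ be a non-zero reflexive subsheaf over $\bar K$ with $\mu(L)\geq0$ and $\Delta(L)\leq0$. If $l\leq J$ the hypothesis applies, so let $l>J$. The sheaf $L$ is strongly semistable of degree zero, hence projectively flat. By (F4), $L\succeq c_1(L)/{\rm rk}\,L$, and the same holds for its Frobenius pull-backs. For $a\gg0$ the subsheaf $F^{a*}L\subseteq V_{l+a,D}$ is defined over a finite separable extension of $K$, over which $D$ has the same type. Proposition \ref{descent} and the hypothesis give $j\leq J$ and a projectively flat saturated $P\subseteq V_j$ of degree zero with $F^{a*}L\subseteq F^{(l+a-j)*}P_D$. By faithful flatness $L\subseteq F^{(l-j)*}P_D$, as required.
\end{proof}

\begin{proposition}\label{generic}
Let $\VV$ be a bounded family of reflexive sheaves of degree zero, and fix $e$. For $d\gg0$, every strongly semistable $V\in\VV$ on $X$ and every $e$-generic $D$ satisfy ${\rm C}(l,0)$ for all $l$.
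\end{proposition}

\begin{proof}
For $d\gg0$, the hypersurface $D$ has type $(c,\epsilon)$ with $c=(e+1)c_0$ and $\epsilon=1/(2h)$. Let $r$ bound the ranks of the exterior powers of members of $\VV$. Fix $0<\eta<\epsilon/r$, and take $J$ from proposition \ref{finite}. These numbers do not depend on $d$. It suffices to check ${\rm C}(J,\eta)$ for $U=\Lambda^sV$, which is strongly semistable by (F1).

The sheaves $U_j$ with $j\leq J$ form a bounded family. Apply proposition \ref{lifting} to it with $\tau=1$, and take $d$ so large that $C/d<\epsilon$. Then the divisor $Z$ is always zero. So every saturated subsheaf of $U_{j,D}$ of slope $\geq-1$ is $W'_D$ for a saturated $W'\subseteq U_j$, and therefore has degree $\leq0$. In particular $U_{j,D}$ is semistable.

Let $W\subseteq U_{j,D}$ be reflexive with $\mu(W)\geq-\eta$ and $\Delta(W)\leq\eta$. Its degree differs from that of its saturation by at most $r\eta<\epsilon$. So $W$ is saturated, and $W=W'_D$. We have
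$$-1/h<\deg W'\leq0,\qquad\Delta(W')\leq\eta+C/d<1/h.$$
By integrality $\deg W'=0$ and $\Delta(W')\leq0$. So we may take $P=W'$.
\end{proof}

We now use proposition \ref{finite} a second time, to pass to closed points.

\begin{theorem}\label{extension}
Let $\VV$ be a bounded family of reflexive sheaves of degree zero on $X$, and let $e\geq0$. For $d\gg0$ there is a non-empty open set $U_d\subseteq S_d$ such that, for every $D\in U_d(k)$ and every strongly semistable $V\in\VV$:\\
i) $V_D$ is strongly semistable;\\
ii) for every $l\geq0$, every reflexive subsheaf of degree zero of $V_{l,D}$ is $W'_D$ for a saturated subsheaf $W'\subseteq V_l$ of degree zero.\\
Moreover, for each such $V$, the $D\in S_d(k)$ for which i) or ii) fails lie in a closed subset of codimension $>e$.
\end{theorem}

\begin{proof}
We first prove the theorem with ii) limited to subsheaves of rank one. Let $\VV$ be parametrised by a scheme $T$ of finite type, and write $V^t$ for its members. We may assume $e\geq\dim T$. Let $r$ bound the ranks of the exterior powers of the $V^t$. Fix $d$ so large that proposition \ref{generic} applies to these exterior powers.

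The closed points of $S_d$ have a common type. Choose $0<\eta'<1/(rdh)$, and let $J'$ be given by proposition \ref{finite} for this type and $\eta'$. By integrality, ${\rm C}(J',\eta')$ and ${\rm C}(J',0)$ are the same condition for sheaves of rank $\leq r$. Let $\Sigma\subseteq T\times S_d$ be the set where ${\rm C}(J',0)$ fails for some $(\Lambda^sV^t,D)$.

The set $\Sigma$ is constructible. Indeed, after stratifying the base, the finitely many sheaves involved form flat families, and semistability is open. Where it holds, the subsheaves $W$ to be tested are saturated of degree zero. By (F6), the sheaves $W$ and $P$ are parametrised by constructible subsets of Quot schemes of finite type. The relation $W\subseteq P_D$ is constructible, so Chevalley's theorem applies.

If $V^t$ is strongly semistable, then by proposition \ref{generic} the fibre $\Sigma_t$ contains no point of codimension $\leq e$. So its closure has codimension $>e$. Let $T'\subseteq T$ be the constructible set of all $t$ for which $\Sigma_t$ has codimension $>e$. The part of $\Sigma$ over $T'$ has dimension less than $\dim S_d$. Let $U_d$ be the complement of the closure of its image in $S_d$.

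It remains to check the assertions for $V=V^t$ strongly semistable and $D\in S_d(k)$ outside $\Sigma_t$. By proposition \ref{finite}, ${\rm C}(l,0)$ holds for all $l$. This gives i). It also shows that a line subsheaf $L\subseteq V_{l,D}$ of degree zero lies in $P_D$, for a projectively flat saturated $P\subseteq V_l$ of degree zero.

Choose a line bundle $\NN$ such that $c_1(P\otimes\NN)$ lies in a fixed finite set of representatives of the numerical classes modulo ${\rm rk}\,P$. By (F2) the sheaves $P\otimes\NN$ lie in a bounded family which depends only on $X$ and $r$. Apply proposition \ref{lifting} to $L\otimes\NN$, whose slope is that of $P\otimes\NN$. For $d$ large in terms of $X$ and $r$, we get a saturated $L'\subseteq P$ with $L'_D\subseteq L$ and $-1/h<\deg L'\leq0$. So $\deg L'=0$ and $L'_D=L$.

For the general case, apply what we have proved to the family of exterior powers. Let $W\subseteq V_{l,D}$ be reflexive of degree zero and rank $s$. Then $\det W=L'_D$ for some $L'\subseteq\Lambda^sV_l$ of degree zero. Let $W'$ be the kernel of $V_l\to\Lambda^{s+1}V_l\otimes L'^{-1}$. By lemma \ref{rank}, it has degree zero and rank $s$, and $W'_D$ agrees generically with $W$. Both are saturated in $V_{l,D}$ by i), so they are equal.
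\end{proof}

Let $G$ be connected reductive. We allow $G$-bundles which are defined only outside a closed subset of codimension $\geq3$ in $X$, such as the frame bundles of reflexive sheaves. A family of them is {\it bounded} if its members occur as fibres of one $G$-bundle on an open subset of $X\times T$, with $T$ of finite type. For a representation $\Lambda$, let $E(\Lambda)$ denote the reflexive extension of the associated vector bundle.

\begin{theorem}\label{principal}
Let $\mathcal E$ be a bounded family of principal $G$-bundles on $X$, and let $e\geq0$. For $d\gg0$ there is a non-empty open set $U_d\subseteq S_d$ such that, for every $D\in U_d(k)$ and every strongly semistable (resp.\ strongly stable) $E\in\mathcal E$, the restriction $E|_D$ is strongly semistable (resp.\ strongly stable). For each such $E$, the $D\in S_d(k)$ for which this fails lie in a closed subset of codimension $>e$.
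\end{theorem}

\begin{proof}
We linearise as in \cite{Gu}. For each standard maximal parabolic $Q$, choose a representation $\Lambda$, trivial on the connected centre, and a line in it whose scheme-theoretic stabiliser is $Q$. Choose also a submodule $I\subseteq{\rm Sym}^a\Lambda^*$ whose zero set is the cone over $G/Q$. Reductions of $E$ to $Q$ on large open sets correspond to saturated line subsheaves of $E(\Lambda)$ lying in the associated cone. Semistability (resp.\ stability) means that all these have degree $\leq0$ (resp.\ $<0$).

Apply theorem \ref{extension} to the sheaves $E(\Lambda)$, which form a bounded family and have degree zero. If $E$ is strongly semistable, so are they, by (F1). Part i) then shows that $E|_D$ is strongly semistable.

Suppose that $E_l|_D$ has a reduction to $Q$ whose line subsheaf $L$ has degree zero. By part ii), $L=L'_D$ with $L'\subseteq E_l(\Lambda)$ of degree zero. Evaluating $I$ on $L'$ gives a map $L'^{\otimes a}\to E_l(I^*)$ between semistable sheaves of degree zero. It vanishes on $D$, so it is zero by lemma \ref{rank}. Thus $L'$ defines a reduction of $E_l$ of degree zero, and $E$ is not strongly stable.
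\end{proof}

\begin{remark}
By (F2), one open set serves for all strongly semistable or strongly stable reflexive sheaves with given rank and first Chern class and bounded discriminant. It cannot be taken to be all of $S_d$, in any dimension. Let $q=p^l>n$, and let $D\subset\P^n$ be defined by $\sum x_i^{q+1}=0$. The bundle $F^{l*}(\Omega_{\P^n}(1))$ is the kernel of $(x_i^q):\OO^{n+1}\to\OO(q)$, and has slope $-q/n$. On $D$ it is destabilised by the copy of $\OO(-1)$ given by $(x_i)$. This is the construction of \cite{Br}.
\end{remark}

\section{Monodromy Restriction Theorem}

For a smooth polarised variety $Y$ over $k$, let $\CC(Y)$ be the category of strongly semistable reflexive sheaves of degree zero. By (F1) and lemma \ref{rank} it is a rigid abelian tensor category, in which cokernels are the reflexive hulls of the usual ones. The generic fibre is a fibre functor. For $E\in\CC(Y)$, let $\langle E\rangle$ consist of the subquotients of sums of tensor powers of $E\oplus E^*$. Since $k$ is algebraically closed, $\langle E\rangle$ has a fibre functor over $k$, unique up to isomorphism (see \cite{De}). So it is the category of representations of an affine group scheme $M(E)$ of finite type, the {\it monodromy group scheme} of $E$. The functor $F^*$ corresponds to the Frobenius twist of representations, since both are the image of the symmetric tensors in ${\rm Sym}^p$.

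Let $E\in\CC(X)$ and suppose that $E_D$ is strongly semistable. Restriction preserves degrees, and by lemma \ref{rank} it is exact at the generic point of $D$. So it defines an exact tensor functor $\langle E\rangle\to\langle E_D\rangle$. This gives a closed immersion $M(E_D)\subseteq M(E)$, well defined up to conjugacy.

\begin{theorem}\label{monodromy}
Let $E$ be a strongly semistable reflexive sheaf of degree zero on $X$. For $d\gg0$ there is a non-empty open set $U_d\subseteq S_d$ such that, for all $D\in U_d(k)$, the sheaf $E_D$ is strongly semistable and $M(E_D)=M(E)$ as group schemes. Equivalently, $\langle E\rangle\to\langle E_D\rangle$ is an equivalence.
\end{theorem}

Theorem \ref{extension} controls any finite list of representations, together with their Frobenius twists. We have to reduce to such a list. Additive characters need a separate argument, which we give first. Let $k\{F\}$ be the ring of additive polynomials.

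\begin{lemma}\label{additive}
Let $X'\to X$ be a connected finite \'etale cover, $U\subseteq X'$ a large open set, and $\Xi\subseteq H^1(U,\OO)$ a finitely generated $k\{F\}$-module. Let $d\gg0$, let $D\in S_d$ be general, and let $D'$ be its inverse image in $X'$. Then every class in $\Xi$ which vanishes on a large open subset of $D'$ extends to $X'$.
\end{lemma}

\begin{proof}
Let $z$ run over the generic points of the components $Z$ of codimension two of $X'\setminus U$. A class extends if and only if its image in $\bigoplus_zH^2_z(\OO)$ is zero. Fix local equations $x,y$ for each $Z$. An element of $H^2_z(\OO)$ is represented by a finite sum $\sum a_{uv}x^{-u}y^{-v}$ with $u,v\geq1$. The filtration by $u+v$ has graded pieces with these monomials as bases over $k(Z)$. Thus a non-zero element of $\bigoplus_zH^2_z(\OO)$ has an {\it order}, and a {\it symbol} in the corresponding graded piece. The symbol is a tuple of rational functions on the components $Z$. Frobenius multiplies the order by $p$ and raises the entries of the symbol to the $p$-th power.

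Choose non-zero generators $\xi_i$ of the image of $\Xi$, with the sum of their orders minimal. If elements $F^{a_i}\xi_i$ with distinct indices $i$ have the same order, then their symbols are linearly independent over $k$. Indeed, given a relation, we may take $p$-th roots until some $\xi_i$ occurs in it with $a_i=0$. That generator could then be replaced by a combination of smaller order, or omitted.

Up to a common power of $F$, there are only finitely many such sets of symbols. Their independence can be seen by evaluation at a fixed number of general points of each $Z$. For $d\gg0$ a general $D'$ passes through that many general points, so the symbols stay independent on the intersections $D'\cap Z$. Also, at the generic points of $D'\cap Z$, the functions $x,y$ are local parameters on $D'$, and the chosen expressions for the $\xi_i$ remain valid.

Suppose that a class in $\Xi$ does not extend. Its symbol is a non-trivial linear combination of one of these sets of symbols. So its restriction has a non-zero symbol at some point of codimension two of $D'$, and is non-zero on the punctured local spectrum of that point. This spectrum lies in every large open subset of $D'$.
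\end{proof}

\begin{proof}[Proof of theorem \ref{monodromy}]
Put $M=M(E)$ and $N=M(E_D)$. We shall impose finitely many conditions, each of which holds for $d\gg0$ and general $D$. The first is that $E_D$ be strongly semistable. For any fixed representation $\Lambda$ of $M$, theorem \ref{extension} allows us to assume:

\begin{itemize}
\item[(a)] Every $N$-stable subspace of $\Lambda$ is $M$-stable, and every $N(k)$-stable subspace is $M(k)$-stable.
\end{itemize}

For the second assertion, note that a high Frobenius twist of an $N(k)$-stable subspace is $N$-stable. By Chevalley's theorem on stabilisers of lines, (a) lets us keep $N(k)$ out of all conjugates of any fixed proper closed subgroup of $M(k)$.

\medskip
{\it Step 1: reduction to a smooth connected group.} It suffices to prove that $N(k)=M(k)$. For then $N\supseteq M_\red$, and the ideal of $N/M_\red$ in the finite dimensional representation $\OO(M/M_\red)$ is $N$-stable. By (a) it is $M$-stable, hence zero. Replacing $E$ by a Frobenius pull-back replaces $M$ and $N$ by their images under Frobenius. So we may assume that $M$ is smooth.

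Let $G=M^0$. By (a), $N$ maps onto $M/G$. By purity, the algebra $\OO(M/G)$ in $\langle E\rangle$ is $\pi_*\OO_{X'}$ for a connected Galois \'etale cover $\pi:X'\to X$. The functor $\pi_*$ identifies $\CC(X')$ with the $\pi_*\OO_{X'}$-modules in $\CC(X)$, and likewise for $D'=\pi^{-1}(D)$. So the monodromy of $\pi^*E$ is $G$ on $X'$, and $N\cap G$ on $D'$.

Property (a) is available for these groups too. To see this, apply theorem \ref{extension} to direct images. By lemma \ref{rank}, a subsheaf of degree zero whose restriction to $D$ is a submodule is itself a submodule. From now on we write $N$ for $N\cap G$, and $V(\Lambda)$ for the sheaf on $X'$ attached to a representation $\Lambda$ of $G$. We must show that $N(k)=G(k)$. We shall use one more property.

\begin{itemize}
\item[(b)] Whenever $V(\Lambda)$ is numerically flat, $N$ and $G$ have the same image in $GL(\Lambda)$.
\end{itemize}

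Indeed, the image of $N$ is the stabiliser of a line in a representation $\Lambda'$ of $GL(\Lambda)$. This line gives a line subsheaf $L$ of degree zero in the numerically flat bundle $V(\Lambda')|_{D'}$. We have $L^{-1}\succeq0$, so $L^{-1}$ is nef of degree zero on a general complete intersection surface in $D'$. By the Hodge index theorem $L$ is numerically trivial. It is a subbundle, since a non-zero section of a numerically flat bundle has no zeros. By (F5) it extends to $X'$, so the line is $G$-stable. The bound on $d$ needed here does not depend on $\Lambda$.

\medskip
{\it Step 2: $N$ maps onto $G/[G,G]$.} Otherwise there is a non-trivial homomorphism $\varphi$ from $G$ to $\G_m$ or $\G_a$ which kills $N(k)$. After composing with a power of Frobenius, it kills $N$.

In the first case, $V(\varphi)$ is a line bundle which is trivial on $D'$. As $n\geq3$, it is numerically trivial by the Hodge index theorem. This contradicts (b).

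For the second case, note that ${\rm Hom}(G,\G_a)$ is a finitely generated $k\{F\}$-module. Its elements give extensions of $\OO$ by $\OO$ in $\CC(X')$, and so a $k\{F\}$-linear map to $H^1(U,\OO)$ for a fixed large open set $U$. Apply lemma \ref{additive} to the image. The class of $\varphi$ vanishes on a large open subset of $D'$, so it extends to $X'$. The associated sheaf of rank two is then numerically flat, which again contradicts (b).

\medskip
{\it Step 3: $N$ maps onto the adjoint semisimple quotient $S_1\times\cdots\times S_m$ of $G$.} Here the $S_i$ are simple. Fix split forms of them over $\mathbb F_p$, and faithful representations $\rho_i$ defined over $\mathbb F_p$. For each of the finitely many sheaves $V$ used in this step, we take $D$ so general that $\Delta(V_{D'})=\Delta(V)$. These sheaves have trivial determinant.

Suppose that $N(k)$ has finite image in $S_i$. Then a Frobenius pull-back of $V(\rho_i)_{D'}$ has finite \'etale monodromy, and by purity it becomes trivial on a finite \'etale cover. So $\Delta(V(\rho_i))=0$, and (F4) and (b) give a contradiction.

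Every proper closed subgroup of $S_i$ of positive dimension lies in a maximal closed subgroup: take a proper closed overgroup of largest dimension, and then the normaliser of its identity component. A simple algebraic group has only finitely many conjugacy classes of maximal closed subgroups of positive dimension (\cite{LS}, Corollary 3). We exclude these by (a). So $N(k)$ maps onto each $S_i(k)$.

The groups $S_i(k)$ are simple and non-abelian. By Goursat's lemma it remains to rule out that the image of $N(k)$ in a product of two factors, say $S_1\times S_2$, is a graph. Such a graph is a simple algebraic group $S$ with bijective isogenies to $S_1$ and $S_2$. There are finitely many possible $S$ up to isomorphism. By the isogeny theorem (\cite{Sp}, \S9.6), each projection is, up to conjugation, a power of Frobenius followed by one of finitely many isogenies defined over $\mathbb F_p$. After exchanging the factors if necessary, the graph is therefore conjugate to the image of $(\alpha_1,\alpha_2F^a)$, with $a\geq0$ and with $\alpha_1,\alpha_2$ in a finite set.

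As $\alpha_1$ is bijective, we can fix $b$ and an isogeny $\beta:S_1\to S$ with $\beta\alpha_1=F^b$. On the image of $(\alpha_1,\alpha_2F^a)$ we have $F^b(s_2)=F^a(\alpha_2\beta(s_1))$. Put $V'=V(\rho_2\alpha_2\beta)$ and $V''=V(\rho_2)$. Then $F^{(a+i)*}V'$ and $F^{(b+i)*}V''$ have isomorphic restrictions to $D'$ for $i\gg0$. Hence
$$p^{2a}\Delta(V')=p^{2b}\Delta(V'').$$
If both sides vanish, $V'\oplus V''$ is numerically flat. This contradicts (b), since the images of $N$ and $G$ have dimensions $\dim S$ and $2\dim S$. Otherwise the equation determines $a$, independently of $D$. So only finitely many conjugacy classes of graphs can occur, and we exclude them by (a).

\medskip
{\it Step 4: the unipotent radical.} By steps 2 and 3, $N$ maps onto the reductive quotient of $G$. So the maximal tori of $N_\red$ are maximal tori of $G$. Let $N_t$ be the subgroup they generate. It is closed, and is a product of at most $2\dim G$ maximal tori of $G$ (see \cite{Sp}, proof of 2.2.6). Since the maximal tori of $G$ are conjugate, such products have bounded degree in an affine embedding of $G$. So there is a finite dimensional subspace $\Phi\subset k[G]$, stable under conjugation and independent of $D$, such that $N_t$ is the zero set of the elements of $\Phi$ which vanish on it.

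These elements form an $N(k)$-stable subspace of $\Phi$. By (a) it is $G(k)$-stable, so $N_t$ is normal in $G$. The quotient $G/N_t$ contains no non-trivial torus, hence is unipotent and so nilpotent. By step 2, the image of $N(k)$ in it maps onto its abelianisation. A subgroup of a nilpotent group with this property is the whole group. Thus $N(k)=G(k)$.
\end{proof}

\begin{remark}
Applying theorem \ref{monodromy} $n-2$ times gives a smooth complete intersection surface $S\subset X$, defined over $k$, with $M(E_S)=M(E)$. Over $k=\overline{\mathbb F}_p$ one cannot go further. A strongly semistable bundle of degree zero on a smooth curve over this field has two isomorphic Frobenius pull-backs. So some Frobenius pull-back of it is trivialised by a finite \'etale cover \cite{LSt}, and its monodromy group scheme is finite. On the other hand, $M(E)$ has positive dimension whenever $E$ is not numerically flat, by the purity argument of step 3.
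\end{remark}

\end{document}
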